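\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\title{Powers of Hamilton cycles of high discrepancy cover almost all edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The P\'osa--Seymour conjecture, proved for large $n$ by Koml\'os, S\'ark\"ozy and Szemer\'edi, says that minimum degree $(1-1/(k+1))n$ forces the $k$th power of a Hamilton cycle. We show that for every $\eps>0$ there is a constant $C$, independent of $k$, such that for large $n$ minimum degree $(1-1/(k+C))n$ forces edge-disjoint $k$th powers of Hamilton cycles covering all but an $\eps$-fraction of the edges. This fails for $C=1$, and for $K_{k+1}$-factors it fails even with $o(k)$ in place of $C$. In both cases half of the edges may have to stay uncovered. Moreover, if the edges are $2$-coloured and the minimum degree is at least $(1-1/(k+t))n$ with $C\le t\le k$, then every copy in the packing can be given discrepancy $\Omega_\eps(\sqrt t\,n)$. For $t$ linear in $k$ this order is optimal even for a single copy.
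\end{abstract}

\section{Introduction}

A Dirac-type theorem gives a minimum degree that forces a prescribed spanning subgraph. Once such a theorem is known, one wants to know how rich the family of copies must be. This paper concerns two measures of richness: how many copies can be found with no edge in common, and how unbalanced a copy can be made in a given colouring of the edges. The second is measured as follows.

\begin{defn}
Let $f\colon E(G)\to\{-1,1\}$ be an edge colouring of a graph $G$. The \emph{discrepancy} of a subgraph $H$ is $f(H)=\sum_{e\in E(H)}f(e)$.
\end{defn}

The $k$th power of a cycle is obtained by joining all vertices at distance at most $k$ on the cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} confirmed the P\'osa--Seymour conjecture for large $n$: an $n$-vertex graph with minimum degree at least $(1-1/(k+1))n$ contains the $k$th power of a Hamilton cycle. Following work of Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} on Hamilton cycles and of Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} on clique factors, Brada\v{c} proved a discrepancy version.

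\begin{theorem}[Brada\v{c} \cite{Bradac}]\label{thm:bradac}
Let $k\ge3$ and $\eta>0$. There is $\gamma>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/(k+1)+\eta)n$ and every $f\colon E(G)\to\{-1,1\}$ admit a $k$th power $H$ of a Hamilton cycle with $|f(H)|\ge\gamma n$.
\end{theorem}

Here powers of cycles behave better than $K_{k+1}$-factors, for which the threshold is $1-1/(k+2)$ \cite{BCPT}. The constant $\gamma$ comes from the regularity lemma and is tiny. Quantitative bounds when $G$ is complete were obtained by Christoph, Gishboliner and Krivelevich \cite{CGK}, and Ai, He, Im and Lee \cite{AHIL} found decompositions of complete graphs into perfect matchings that all have high discrepancy.

The question about edge-disjoint copies goes back to Nash-Williams \cite{NW}, who proved that minimum degree $n/2$ forces linearly many edge-disjoint Hamilton cycles. For Hamilton cycles the answer is now known for every minimum degree and large $n$ \cite{CKO,KLO,CKLOT}. For higher powers, the closest result is the bandwidth theorem for approximate decompositions of Condon, Kim, K\"uhn and Osthus \cite{CKKO}. It covers almost all edges of a nearly regular graph by edge-disjoint $k$th powers of Hamilton cycles, provided that the degree exceeds the threshold for approximate $K_{k+1}$-decompositions. By a theorem of Montgomery \cite{Mont}, degree above $(1-1/(100(k+1)))n$ is enough, and for $k=2$ the proof of Nash-Williams' triangle conjecture by Delcourt and Postle \cite{DP} lowers this to $3n/4$. However, Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} showed that clique decompositions need a larger degree than had been conjectured, and arguments that pass through them cannot approach the P\'osa--Seymour bound when $k$ is large.

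We show that powers of Hamilton cycles are not subject to this barrier. An $n$-vertex graph contains fewer than $n/(2k)$ edge-disjoint copies, and almost this many are forced by a relative minimum degree within $O(1/k^2)$ of the one needed for a single copy.

\begin{theorem}\label{thm:pack}
For every $\eps>0$ there is $C$ such that the following holds for every $k\ge1$ and all $n\ge n_0(k,\eps)$. Every $n$-vertex graph $G$ with
\[\delta(G)\ge\Big(1-\frac1{k+C}\Big)n\]
contains at least $(1-\eps)\frac{n}{2k}$ edge-disjoint $k$th powers of Hamilton cycles.
\end{theorem}

The point is that $C$ does not depend on $k$. We can also make all the copies unbalanced at once, by an amount that grows with the excess degree.

\begin{theorem}\label{thm:disc}
For every $\eps>0$ there are $C,c>0$ such that the following holds for all integers $k\ge t\ge C$ and all $n\ge n_0(k,\eps)$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-1/(k+t))n$ and let $f\colon E(G)\to\{-1,1\}$. Then $G$ contains at least $(1-\eps)\frac n{2k}$ edge-disjoint $k$th powers of Hamilton cycles, each satisfying
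\[|f(H)|\ge c\sqrt t\,n.\]
\end{theorem}

These results are sharp in three respects. First, at the P\'osa--Seymour degree itself there may be only about $n/(4(k+1))$ edge-disjoint copies, so $C$ cannot be replaced by $1$. Second, in graphs of minimum degree $(1-1/(k+o(k)))n$, edge-disjoint $K_{k+1}$-factors may cover only a $(1/2+o(1))$-fraction of the edges, so Theorem~\ref{thm:pack} has no analogue for clique factors. Third, for every $t\le k$ there are colourings in which all copies have discrepancy $O(\sqrt k\,n)$. We note that Theorem~\ref{thm:disc} asks for slightly more degree than Theorem~\ref{thm:bradac} and does not contain it. Also, the uncovered fraction $\eps$ tends to zero as $C$ grows, and not as $n$ grows. We do not determine the degree at which regular graphs can be decomposed up to $o(n^2)$ edges.

Section~\ref{sec:prelim} collects notation and tools. The examples are given in Section~\ref{sec:examples}, and Section~\ref{sec:outline} outlines the proofs. In Section~\ref{sec:using} we reduce the problem to finding a suitable random cyclically ordered clique. Section~\ref{sec:construct} contains the two main constructions, and Section~\ref{sec:proofs} completes the proofs.

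\section{Preliminaries}\label{sec:prelim}

We write $V=V(G)$ and $n=|V|$, and $N(v)$ is the neighbourhood of $v$. Constants in a hierarchy $a\ll b$ are chosen from right to left. An event holds with high probability if its probability tends to $1$ as $n\to\infty$. We use the inequalities of Chernoff, Hoeffding and McDiarmid in their standard forms.

Most copies will be assembled from a hypergraph matching.

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{thm:egj}
Let $r\ge2$, $\delta\in(0,1)$ and $\zeta=\delta/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$ and at most $\exp(\Delta^{\zeta^2})$ edges. Given at most $\exp(\Delta^{\zeta^2})$ functions $w\colon E(\cH)\to\mathbb R_{\ge0}$, each with $w(E(\cH))\ge\Delta^{1+\delta}\max_e w(e)$, there is a matching $\mathcal M$ such that $w(\mathcal M)=(1\pm\Delta^{-\zeta})w(E(\cH))/\Delta$ for all of them.
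\end{theorem}

A \emph{$k$-walk} is a sequence of vertices in which any two terms at most $k$ places apart are adjacent.

\begin{lemma}[Dudek, Reiher, Ruci\'nski and Schacht {\cite[Lemma 4.1]{DRRS}}]\label{lem:connect}
For $k\ge1$ and $\eta>0$ there is $\rho>0$ such that the following holds with $j=(k+1)(2^{k+1}-2)$. If $\delta(G)\ge(k/(k+1)+\eta)n$, then any two disjoint ordered $k$-cliques are the ends of at least $\rho n^j$ $k$-walks with $j$ internal vertices.
\end{lemma}

\subsection{Cliques with prescribed marginals}

Let $B_v=V\setminus N(v)$, so that $v\in B_v$. Throughout, $m$ is an integer with $|B_v|\le m$ for all $v$. For $\beta\colon V\to[0,1]$ and $U\subseteq V$, the \emph{mass} of $U$ is $\beta(U)=\frac1m\sum_{v\in U}\beta(v)$. In particular $\beta(B_v)\le1$.

\begin{lemma}\label{lem:round}
Let $\beta\colon V\to[0,1]$ have integer mass $\beta(V)=\ell$. There is a random $\ell$-clique $K$ such that $\Prob(v\in K)=\beta(v)/m$ for all $v$, and
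\[\Prob(S\subseteq K)\le|S|!\prod_{v\in S}\frac{\beta(v)}m\qquad\text{for all }S\subseteq V.\]
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Since $\beta(B_x)\le1\le\beta(V)$, we can choose $\kappa(x,v)\in[0,1]$ with $\kappa(x,v)=1$ for $v\in B_x$ and $\sum_v\beta(v)\kappa(x,v)=m$ for all $x$. Let $q$ be a stationary distribution of the Markov chain with transition probabilities $\beta(v)\kappa(x,v)/m$. Writing $a(v)=\sum_xq(x)\kappa(x,v)$, we have $q(v)=\beta(v)a(v)/m$.

Pick $x$ according to $q$ and put $\beta'(v)=\beta(v)(1-\kappa(x,v))$. This function has mass $\ell-1$ and vanishes on $B_x$. Let $K$ consist of $x$ and the clique given by induction for $\beta'$. Then $\Prob(v\in K)=q(v)+\beta(v)(1-a(v))/m=\beta(v)/m$. If $|S|=j\ge1$, we distinguish whether $x\in S$ and obtain
\[\Prob(S\subseteq K)\le\Big((j-1)!\sum_{v\in S}a(v)+j!\big(1-\max_{v\in S}a(v)\big)\Big)\prod_{v\in S}\frac{\beta(v)}m\le j!\prod_{v\in S}\frac{\beta(v)}m.\qedhere\]
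\end{proof}

\subsection{Unbalanced quadruples}

Given a matrix $F$, call $(a,a',b,b')$ \emph{balanced} if $F_{ab}+F_{a'b'}=F_{ab'}+F_{a'b}$. In \cite{BCPT,Bradac}, colourings in which all quadruples are balanced are shown to be nearly monochromatic. We need a robust form of this fact. Put $c_0=10^{-4}$.

\begin{lemma}\label{lem:quad}
Let $F$ be a symmetric $n\times n$ matrix with entries $\pm1$, in which each sign occurs at least $n^2/5$ times. Then at least $c_0n^4$ quadruples are not balanced.
\end{lemma}

\begin{proof}
Otherwise there are $a',b'$ such that $(a,a',b,b')$ is balanced for all but $c_0n^2$ pairs $(a,b)$. We may assume $F_{a'b'}=1$. With $x_a=F_{ab'}$ and $y_b=F_{a'b}$, balance means $F_{ab}=x_a+y_b-1$, which is impossible when $x_a=y_b=-1$. So one of the two vectors, say $y$, has at most $n/100$ negative entries. Then $F_{ab}=x_a$ for all but $0.02n^2$ pairs, and by symmetry $x_a=x_b$ for all but $0.04n^2$ pairs. Hence $x$ is constant outside $0.04n$ entries and $F$ is constant outside $0.06n^2$ entries, a contradiction.
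\end{proof}

\section{Extremal examples}\label{sec:examples}

\paragraph{The P\'osa--Seymour degree.} We extend Babai's example for Hamilton cycles (see \cite{CKLOT}). Let $n=(k+1)m$. Take a complete multipartite graph with parts $V_1,\dots,V_{k-1}$ of size $m$, a part $A$ of size $m-2$ and a part $B$ of size $m+2$, and add a cycle spanning $B$. The minimum degree is $kn/(k+1)$. In a $k$th power of a Hamilton cycle, the vertices of $V_i$ are at least $k+1$ places apart, so they occupy a residue class modulo $k+1$. The two remaining classes carry a cycle spanning $A\cup B$, which has at least $|B|-|A|=4$ edges inside $B$. So there are at most $(m+2)/4=n/(4(k+1))+1/2$ edge-disjoint copies.

\paragraph{Clique factors.} This example is closely related to those of \cite{DHLP}. Let $2\le t\le k$, $\rho=(t-1)/(k+1)$ and $n=(k+t)m$, and let $a=\sqrt\rho\,m+O(1)$ be even. In $K_n$, replace the clique on a set $B$ of size $m+a$ by an $a$-regular graph. The minimum degree is $(1-1/(k+t))n$. A $K_{k+1}$-factor consists of $(1+\rho)m$ cliques, so it has at least $a-\rho m$ edges inside $B$. The number of edge-disjoint factors is therefore at most
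\[\frac{a(m+a)}{2(a-\rho m)}=\Big(\frac{1+\sqrt\rho}{1-\sqrt\rho}+o(1)\Big)\frac m2.\]
Each factor has $kn/2$ edges. If $t=o(k)$, they cover at most a $(1/2+o(1))$-fraction of the edges.

\paragraph{The order of the discrepancy.} Let $G$ be the balanced complete $2k$-partite graph. Colour the edges between parts $x$ and $y$ with $F_{xy}$, where $F$ is a random symmetric sign matrix with zero diagonal. By Hoeffding's inequality and a union bound, $F$ can be fixed so that for all $a\le k$ every submatrix with at most $a$ rows and at most $a$ columns has sum $O(a^{3/2}\sqrt{\log(2ek/a)})$.

Cut a $k$th power of a Hamilton cycle into $n/k$ intervals of $k$ vertices. The vertices of an interval lie in distinct parts. The edges inside an interval correspond to the triangle $\{(i,j):1\le i<j\le k\}$, and those between consecutive intervals to its complement in $[k]^2$. Splitting according to the leading binary digit in which $i-1$ and $j-1$ differ, we partition the triangle into rectangles, with at most $k/a$ rectangles of sides at most $a$ for each power of two $a\le k$. So each triangle, and each complement, contributes $O\big(\sum_a k\sqrt{a\log(2ek/a)}\big)=O(k^{3/2})$. Every copy thus has $|f(H)|=O(\sqrt k\,n)$.

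\section{Outline of the proofs of Theorems \ref{thm:pack} and \ref{thm:disc}}\label{sec:outline}

Suppose that $\delta(G)\ge(1-1/R)n$, where $R=k+t$, and let $m\approx n/R$. We take a random clique $K$ of size $\ell$ slightly less than $R$, order it cyclically, and wind the power of a path around it. In Section~\ref{sec:using} we show that this gives the required packing, provided that every vertex is used equally often and no edge is used much more often than the average.

An average edge lies in $K$ with probability about $1/m^2$. The second example above shows that some edges may have to lie in $K$ about twice as often. We construct $K$ so that the edge $uv$ appears with probability at most about
\[\frac{2}{2-\omega}\cdot\frac1{m^2},\]
where $\omega m$ is the number of common non-neighbours of $u$ and $v$. This is the value for the random clique in the probabilistic proof of the Caro--Wei bound (see \cite{AS}), whose size fluctuates too much for our purposes. Our clique has a fixed size, within a constant of $R$.

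The excess is removed by the cyclic order. In one turn around $K$, a pair of vertices is used twice, unless they are fewer than $\ell-k$ places apart, in which case it is used once. For $\ell=k+2$ this observation is central in \cite{Bradac}. If $u$ and $v$ are placed close together with probability at least $\omega$, their expected use is multiplied by at most $(2-\omega)/2$, which cancels the excess exactly. We achieve this, up to a small error, by partitioning $K$ into blocks of bounded size and keeping each block contiguous. The partition starts from min-wise hashing \cite{Broder}, which only gives probability $\omega/(2-\omega)$, and a second step supplies the rest.

Finally, a small fraction of the vertices of $K$ can be moved freely without affecting these estimates. We arrange them to create discrepancy, using a random signs argument in the spirit of Erd\H{o}s and Spencer \cite{ES}.

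\section{Using templates}\label{sec:using}

\begin{defn}
Let $\ell>k$. A \emph{template} of length $\ell$ is a random ordered $\ell$-clique $X=(X_i)_{i\in\mathbb Z_\ell}$ of $G$ whose distribution is invariant under cyclic shifts and for which $X_0$ is uniform on $V$. The \emph{load} of an edge $e$ and the \emph{discrepancy} of $X$ are
\[p(e)=\sum_{d=1}^k\Prob(\{X_0,X_d\}=e)\qquad\text{and}\qquad f(X)=\sum_ep(e)f(e).\]
\end{defn}

The loads sum to $k$, so the largest one is at least $2k/n^2$.

\begin{proposition}\label{prop:transfer}
Let $\ell>k\ge1$, $B,\lambda>0$ and $\eps\in(0,1)$, and let $n$ be sufficiently large. Let $\delta(G)\ge(1-1/(\ell+1))n$ and $f\colon E(G)\to\{-1,1\}$. Suppose that $X$ is a template of length $\ell$ in which every outcome has probability at most $Bn^{-\ell}$ and every edge has load at most $\lambda/n^2$. Then $G$ contains at least $(1-\eps)n/\lambda$ edge-disjoint $k$th powers $H$ of Hamilton cycles, each with $|f(H)-f(X)n|\le\eps n$.
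\end{proposition}

\begin{proof}
We first turn $X$ into a long random path, then pack such paths using Theorem~\ref{thm:egj}, and finally connect them and absorb the remaining vertices in the manner of \cite{RRS}. Put $m=\lfloor n/(\ell+1)\rfloor$. Any $\ell$ vertices have at least $m$ common neighbours.

\medskip\noindent\emph{Step 1: a random path.}
Let $K_1$ be the $\ell$-clique obtained by repeatedly choosing a uniformly random common neighbour of the vertices chosen so far. Then $\Prob(v\in K_1)\le\ell/m$. With $\rho=1/(4\ell)$, define $\beta$ by
\[\rho\,\Prob(v\in K_1)+(1-\rho)\beta(v)/m=\ell/n.\]
This function takes values in $[0,1]$ and has mass $\ell$. Take $K_1$ with probability $\rho$ and otherwise the clique of Lemma~\ref{lem:round}, and order the result uniformly at random. This is a template in which every ordered $\ell$-clique has probability between $\rho n^{-\ell}$ and $m^{-\ell}$. We mix a small constant multiple of it into $X$. This changes $f(X)$ by at most $\eps/2$ and keeps the loads below $(1+\eps/2)\lambda/n^2$. From now on, every ordered $\ell$-clique has probability $\Theta(n^{-\ell})$.

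Start a sequence with $X_1,\dots,X_\ell$. Choose each further term from the conditional distribution of the last vertex of the template, given that its first $\ell-1$ vertices are the preceding $\ell-1$ terms. By shift invariance, any $\ell$ consecutive terms are distributed as the template. At each step, every common neighbour of the preceding $\ell-1$ terms has probability $\Theta(1/n)$. Hence there is a constant $c_1>0$ such that, for every $v$, any $2k$ consecutive terms all lie in $N(v)$ with probability at least $c_1$. Choose
\[1/n\ll1/L\ll\gamma\ll\eta\ll c_1,\eps,1/\ell,1/\lambda,\qquad 2k\mid L.\]
Let $\mu$ be the distribution of the first $L$ terms, so $\mu(P)=O(n^{-L})$ for all $P$. A \emph{piece} is a sequence $P$ of $L$ distinct vertices with $\mu(P)>0$, viewed as the $k$th power of a path. It has $e_L=kL-\binom{k+1}2$ edges. Repeated vertices have probability $O(1/n)$, even conditional on one given term. Summing over pieces, we therefore have
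\begin{equation}\label{eq:mu}
\sum_{P\ni v}\mu(P)=(1-o(1))\frac Ln,\qquad\sum_{P\ni e}\mu(P)\le Lp(e),\qquad\Big|\sum_P\mu(P)f(P)-Lf(X)\Big|\le k^2+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: packing pieces.}
Let $N=\lceil(1-\eps)n/\lambda\rceil\le n$. Form disjoint graphs $\Gamma_1,\Gamma_2$ by putting each edge of $G$ into each of them with probability $\eta$. For $i\in[N]$, put each vertex into a set $W_i$ with probability $\gamma$. The choices for different edges and different pairs $(i,v)$ are independent. Let $j$ be as in Lemma~\ref{lem:connect}. By that lemma and McDiarmid's inequality, with high probability the following holds for some $c_2>0$ independent of $L$.
\begin{enumerate}[label=(R)]
\item For every $i$, any two disjoint ordered $k$-cliques can be joined into the $k$th power of a path by at least $c_2n^j$ sequences of $j$ new vertices from $W_i$, with all new edges in $\Gamma_1$.
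\end{enumerate}

Call $(i,P)$ \emph{available} if the piece $P$ has no vertex in $W_i$ and no edge in $\Gamma_1\cup\Gamma_2$. This has probability $\pi=(1-\gamma)^L(1-2\eta)^{e_L}$. Define a hypergraph $\cH$ on $([N]\times V)\cup E(G)$ as follows. For each available pair $(i,P)$, include the edge $(\{i\}\times V(P))\cup E(P)$ independently with probability
\[(1-\gamma)n^2\mu(P)/(\pi L).\]
The expected number of edges included twice is $O(n^{5-L})$, so with high probability there are none.

By \eqref{eq:mu}, the expected degree of $(i,v)$, given $v\notin W_i$, is $(1-o(1))n$. The expected degree of $e$, given $e\notin\Gamma_1\cup\Gamma_2$, is at most $Nn^2p(e)/(1-2\eta)\le n$. The other vertices of $\cH$ are isolated. All codegrees have expectation $O(1)$ for any choice of the $\Gamma$'s and $W$'s, so with high probability they are at most $\log^2n$.

Cut each piece into \emph{segments} of $2k$ consecutive vertices. A segment of $P$ is \emph{good for $v$} if $v\notin P$ and $v$ is joined to the whole segment in $\Gamma_2$. We use the following weights on the edges $(i,P)$ of $\cH$. For each index $i_0$ and vertex $v$, we take the functions that vanish unless $i=i_0$ and then equal $1$, or $2e_L+f(P)$, or the number of segments good for $v$. For each $v$, we also take the indicator that $v\in P$ and the indicator that $v$ is among the first or last $k$ vertices of $P$. Each of these functions is bounded and has expected total of order $n^2$.

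All degrees and totals are concentrated. Indeed, let $a=1$ for a degree and $a=2$ for a total, and consider the expectation of the quantity given the $\Gamma$'s and $W$'s. Leaving aside the choice on which a degree was conditioned, there are $O(n)$ choices that can change it by $O(n^{a-1})$ each, and the other $O(n^2)$ choices can change it by $O(n^{a-2})$ each. This follows from $\mu(P)=O(n^{-L})$. McDiarmid's inequality for these choices, followed by Chernoff's inequality for the sampling of $\cH$, shows that with high probability all the quantities are within $o(n^a)$ of their expectations.

Fix an outcome with all these properties, and apply Theorem~\ref{thm:egj} with $\delta=1/2$ and $\Delta=(1+o(1))n$. We obtain families $\mathcal P_1,\dots,\mathcal P_N$ of pieces. All pieces are edge-disjoint and avoid $\Gamma_1\cup\Gamma_2$, those in $\mathcal P_i$ are vertex-disjoint and avoid $W_i$, and the following hold.
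\begin{enumerate}[label=(M\arabic*)]
\item Each $\mathcal P_i$ misses at most $2\gamma n$ vertices, and its total discrepancy is $f(X)n\pm2k\gamma n$.
\item Each vertex is missed by at most $2\gamma N$ families, and is among the first or last $k$ vertices of a piece in at most $3kN/L$ families.
\item For all $i$ and $v$, at least $c_3n$ segments in $\mathcal P_i$ are good for $v$, where $c_3=c_1\eta^{2k}/(4k)$.
\end{enumerate}

\medskip\noindent\emph{Step 3: connecting.}
For each $i$ in turn, we join the pieces of $\mathcal P_i$ into the $k$th power of a cycle by at most $n/L$ connections from (R). In this step the implicit constants depend only on $k$. In total we use $O(n^2/L)$ edges of $\Gamma_1$. Call a vertex busy once it meets $n/\sqrt L$ used edges, so there are $O(n/\sqrt L)$ busy vertices. We never take a busy vertex as an internal vertex of a connection. By (M2), every vertex then meets at most $n/\sqrt L+2k+3k^2N/L\le2n/\sqrt L$ used edges. So only $O(n^j/\sqrt L)<c_2n^j$ of the sequences in (R) contain a busy vertex, a vertex already used for this $i$, or a used edge. The connections can thus be chosen greedily.

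\medskip\noindent\emph{Step 4: absorbing.}
For each $i$ and each vertex $v$ missing from the $i$th cycle, we insert $v$ in the middle of a segment of $\mathcal P_i$ that is good for $v$, using each segment at most once. The result is again the $k$th power of a cycle, and its only new edges are $2k$ edges of $\Gamma_2$ at $v$. In total we use at most $4k\gamma n^2$ edges of $\Gamma_2$. Now call a vertex busy once it meets $\sqrt\gamma n$ of them, and avoid segments containing a busy vertex. There are at most $8k\sqrt\gamma n$ busy vertices, and by (M2) every vertex meets at most $\sqrt\gamma n+1+4k\gamma N\le2\sqrt\gamma n$ used edges. The segments of $\mathcal P_i$ are disjoint, so at most $(2\gamma+8k\sqrt\gamma+2\sqrt\gamma)n<c_3n$ of them are excluded for $v$. By (M3), every insertion can be made with unused edges.

This gives $N$ edge-disjoint $k$th powers of Hamilton cycles. The $i$th one differs from $\bigcup\mathcal P_i$ in at most $8k\gamma n$ edges, so (M1) gives the required bound on its discrepancy.
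\end{proof}

\section{Constructing templates}\label{sec:construct}

In this section $|B_v|\le m$ for all $v$, and $R=n/m$. Enlarge each $B_v$ to a set $A_v$ of size exactly $m$ by adding new elements that belong to no other set. Each element lies in at most $m$ of the sets $A_v$. For $S\subseteq V$ and distinct $u,v\in V$, put
\[\nu(S)=\frac1m\Big|\bigcup_{v\in S}A_v\Big|,\qquad\omega(u,v)=\frac{|A_u\cap A_v|}m.\]
Double counting gives
\begin{equation}\label{eq:overlap}
\sum_{w\ne u}\omega(u,w)\le m\qquad\text{for every }u.
\end{equation}
Define $g(\emptyset)=1$ and
\[g(S)=\frac1{\nu(S)}\sum_{v\in S}g(S\setminus\{v\}).\]
Then $1\le g(S)\le|S|!$ and $g(\{u,v\})=2/(2-\omega(u,v))$.

\subsection{A random clique of fixed size}

\begin{proposition}\label{prop:clique}
For every $\xi>0$ there is $C_1$ such that the following holds whenever $R\ge C_1$. There are an integer $\ell\in[R-C_1,R-1]$ and a random $\ell$-clique $K$ such that $\Prob(v\in K)=\ell/n$ for all $v$, every outcome has probability at most $\ell!\,m^{-\ell}$, and
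\begin{equation}\label{eq:corr}
\Prob(S\subseteq K)\le\frac{g(S)+\xi}{m^{|S|}}\qquad\text{whenever }|S|\le4.
\end{equation}
\end{proposition}

We choose the vertices one at a time. Each choice removes its non-neighbours, together with a thinly spread amount of further weight that makes all vertices lose weight at the same expected rate. The next lemma provides this further weight.

\begin{lemma}\label{lem:kernel}
Let $0<\theta\le1$ and $D=12/\theta$, and let $\beta\colon V\to[0,1]$ have mass $M\ge D$. There is $\kappa\colon V^2\to[0,1]$ such that $\kappa(x,v)=1$ for $x\in B_v$, $\kappa(x,v)\le\theta$ otherwise, and for all $v$ with $\beta(v)>0$,
\[\frac1m\sum_x\beta(x)\kappa(x,v)=\frac1m\sum_x\beta(x)\kappa(v,x)=1+\frac DM.\]
\end{lemma}

\begin{proof}
Let $\sigma(v)=(1+D/M-\beta(B_v))\beta(v)/m$ and $\sigma(U)=\sum_{v\in U}\sigma(v)$. Then $\sigma(U)\le2\beta(U)$ and $\sigma(V)\ge D$. Consider the transportation problem between two copies of $V$ with supply and demand $\sigma$, in which $(x,v)$ has capacity $\theta\beta(x)\beta(v)/m^2$ if $xv\in E(G)$, and capacity zero otherwise. A solution gives the required values of $\kappa$ on the edges, after division by $\beta(x)\beta(v)/m^2$.

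By the max-flow min-cut theorem, it suffices to show that the capacity from $U$ to $U'$ is at least $\sigma(U)+\sigma(U')-\sigma(V)$ for all $U,U'\subseteq V$. By symmetry assume $\beta(U)\le\beta(U')$. If $\beta(U')\ge1+2/\theta$, then the capacity is at least $\theta\beta(U)(\beta(U')-1)\ge2\beta(U)\ge\sigma(U)$. Otherwise $\sigma(U)+\sigma(U')\le4(1+2/\theta)\le D\le\sigma(V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Choose $1/C_1\ll\theta,\tau\ll\min\{\xi,1\}$ and put $D=12/\theta$. Start with $\beta_0\equiv1$, of mass $M_0=R$. While the mass $M_i$ of $\beta_i$ exceeds $\tau R$, take $\kappa_i$ from Lemma~\ref{lem:kernel}, choose $x_{i+1}=x$ with probability $\beta_i(x)/(mM_i)$, and put
\[\beta_{i+1}(v)=\beta_i(v)\big(1-\kappa_i(x_{i+1},v)\big).\]
Then $M_{i+1}=M_i-\lambda_i$ with $\lambda_i=1+D/M_i\le3/2$. So the masses are deterministic, and so is the number $I$ of steps. Let $j=\lfloor M_I\rfloor$. Let $K$ consist of $x_1,\dots,x_I$ and the $j$-clique given by Lemma~\ref{lem:round} for $(j/M_I)\beta_I$. It is a clique of size $\ell=I+j$. Since $I\ge R/3$ and the masses drop by at least $1$ at each step,
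\[1\le R-I-M_I=\sum_{i<I}\frac D{M_i}\le D\big(1+\ln(1/\tau)\big).\]
Thus $R-C_1\le\ell\le R-1$.

Given the first $i$ steps, $\beta_{i+1}(v)$ has expectation $\beta_i(v)(1-\lambda_i/M_i)$. Hence $\E\beta_i(v)=M_i/R$. It follows that each $x_i$ is uniform on $V$ and that $\Prob(v\in K)=\ell/n$. Each step chooses a given vertex with conditional probability at most $1/m$. With Lemma~\ref{lem:round}, this bounds the probability of each outcome by $\ell!\,m^{-\ell}$.

It remains to prove \eqref{eq:corr}. Let $S$ lie in the support of $\beta_i$, with $1\le|S|\le4$. Given the first $i$ steps, $\prod_{v\in S}\beta_{i+1}(v)$ has expectation $(1-\Lambda/M_i)\prod_{v\in S}\beta_i(v)$, where
\[\Lambda=\frac1m\sum_x\beta_i(x)\Big(1-\prod_{v\in S}(1-\kappa_i(x,v))\Big).\]
Clearly $\Lambda\ge\lambda_i$. Let $j_x$ count the $v\in S$ with $x\in B_v$, and let $s_x=\sum_{v\in S}\kappa_i(x,v)$. The large bracket above is at least $(1-3\theta)s_x-\max\{j_x-1,0\}$. Indeed, if $j_x\ge1$ then it equals $1$ and $1\le s_x\le j_x+3\theta$, while if $j_x=0$ then it is at least $s_x-s_x^2/2$ and $s_x\le4\theta$. As $\sum_x\max\{j_x-1,0\}=m(|S|-\nu(S))$, we get
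\begin{equation}\label{eq:rate}
\Lambda\ge(1-3\theta)|S|\lambda_i-|S|+\nu(S)\ge(1-12\theta)\nu(S).
\end{equation}

Put $g'(S)=(1-12\theta)^{-|S|}g(S)$ and $\phi_i=\sqrt{M_I/M_i}$. Put $h(\emptyset)=0$ and $h(S)=4^{|S|}|S|!$ otherwise. We claim that, given the first $i$ steps, the probability that all vertices of $S$ are chosen later is at most
\[\big(g'(S)+\phi_ih(S)\big)\prod_{v\in S}\frac{\beta_i(v)}m.\]
This is trivial if $S$ is empty or is not contained in the support of $\beta_i$. For $i=I$ it follows from Lemma~\ref{lem:round}. Assume it for $i+1$, and distinguish whether $x_{i+1}\in S$. The probability is then at most $\prod_{v\in S}(\beta_i(v)/m)$ times
\[\frac1{M_i}\sum_{v\in S}(g'+\phi_{i+1}h)(S\setminus\{v\})+\Big(1-\frac\Lambda{M_i}\Big)(g'+\phi_{i+1}h)(S).\]
We have $\sum_vg'(S\setminus\{v\})\le\Lambda g'(S)$ by \eqref{eq:rate}, and $\sum_vh(S\setminus\{v\})\le h(S)/4\le\Lambda h(S)/4$. So the last display is at most
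\[g'(S)+\phi_{i+1}h(S)\Big(1-\frac{3\lambda_i}{4M_i}\Big)\le g'(S)+\phi_{i+1}h(S)\sqrt{1-\lambda_i/M_i}=g'(S)+\phi_ih(S),\]
where we used $\lambda_i/M_i\le1/2$. This proves the claim. Since $\phi_0\le\sqrt\tau$, the case $i=0$ gives \eqref{eq:corr}.
\end{proof}

\subsection{Partitioning the clique into blocks}

\begin{proposition}\label{prop:blocks}
For every $\xi\in(0,1)$ there is $b$ such that the following holds. If a random clique $K$ satisfies \eqref{eq:corr}, then there is a random partition of $K$ into blocks of size at most $b$ such that, for every edge $uv$,
\[2\,\Prob(u,v\in K)-\Prob(u\text{ and }v\text{ lie in a common block})\le\frac{2+3\xi}{m^2}.\]
\end{proposition}

\begin{proof}
Give each element of $\bigcup_vA_v$ an exponential time of mean $m$, independently of the others and of $K$. The \emph{anchor} $\alpha(v)$ is the earliest element of $A_v$. Its time $T(v)$ is exponential with mean $1$. Divide $K$ into \emph{classes} of vertices with the same anchor. A class with anchor $z$ \emph{sees} each other class that contains a vertex $w$ with $z\in A_w$. Each class that sees some class \emph{chooses} one of those it sees, uniformly at random. A chosen class has an earlier anchor than the class choosing it, so the choices form a forest.

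Define a graph $J$ on $K$ as follows. Join any two vertices in the same class. Also join $u$ to $v$ if the class of $u$ chooses the class of $v$ and $\alpha(u)\in A_v$. We first estimate the probability that an edge $uv$ of $G$ lies in $J$, and then delete a few edges of $J$ to make its components small.

Write $\omega=\omega(u,v)$ and $g=g(\{u,v\})=2/(2-\omega)$. The vertices $u$ and $v$ have the same anchor with probability $p_0=\omega/(2-\omega)$. For $z\in A_u\cap A_v$, let $\mathcal E_z$ be the event that $\alpha(u)=z\ne\alpha(v)$. It says that the earliest element of $A_u\cup A_v$ lies in $A_v\setminus A_u$ and that the earliest element of $A_u$ is $z$. These events are disjoint, with total probability
\[p_1=\frac{\omega(1-\omega)}{2-\omega}=\omega-p_0.\]
The following inequality is the heart of the proof.

\begin{claim}\label{cl:three}
Suppose that $\omega<1$, $w\notin\{u,v\}$ and $z\in A_u\cap A_v\cap A_w$. Then
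\[g(\{u,v,w\})\cdot\Prob\big(\alpha(w)\notin\{z,\alpha(v)\}\mid\mathcal E_z\big)\le g.\]
\end{claim}

\begin{proof}
Put $\nu=2-\omega\ge1$, $x=|A_w\setminus(A_u\cup A_v)|/m$ and $y=|(A_w\cap A_v)\setminus A_u|/m$. Both $\nu(\{u,w\})$ and $\nu(\{v,w\})$ are at least $1+x$, and $x\le1$. Therefore
\[\frac{g(\{u,v,w\})}g\le\frac1{\nu+x}\Big(1+\frac{2\nu}{1+x}\Big)=\frac1{1+x}\Big(2+\frac{1-x}{\nu+x}\Big)\le\frac{3+x}{(1+x)^2}.\]

Now condition on $\mathcal E_z$, an event that depends only on the order within $A_u\cup A_v$. The earliest element of $A_u\cup A_v\cup A_w$ lies outside $A_u\cup A_v$ with probability $x/(\nu+x)$. Otherwise it is $\alpha(v)$, which is uniform in $A_v\setminus A_u$. In that case $\alpha(w)\notin\{z,\alpha(v)\}$ requires two things. First, $\alpha(v)\notin A_w$, which has probability at most $1-y$. Second, the earliest element of $A_u\cup A_w$ must lie outside $A_u$, which then has probability $(x+y)/(1+x+y)$. By the AM--GM inequality, the product of these is at most $(1+x)/4$. Hence the probability in the claim is at most
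\[\frac{x+\nu(1+x)/4}{\nu+x}\le\frac{x+(1+x)/4}{1+x}=\frac{1+5x}{4(1+x)}.\]
The claim follows because
\[4(1+x)^3-(3+x)(1+5x)=(1-2x)^2+3x^2+4x^3\ge0.\qedhere\]
\end{proof}

Let $\pi=m^2\Prob(u,v\in K)\le g+\xi$. Suppose that $u,v\in K$ and $\mathcal E_z$ holds. The class of $u$ sees the class of $v$ and at most $Y$ others, where $Y$ counts the $w\in K$ with $z\in A_w$ and $\alpha(w)\notin\{z,\alpha(v)\}$. It therefore chooses the class of $v$ with probability at least $1/(1+Y)\ge(3-Y)/4$. At most $m$ vertices $w$ have $z\in A_w$. So \eqref{eq:corr} and Claim~\ref{cl:three} give
\[\E\big[Y\cdot\mathbf 1_{u,v\in K}\mid\mathcal E_z\big]\le(g+\xi)/m^2.\]
The same holds with $u$ and $v$ interchanged, and all the events considered are disjoint. Thus
\[m^2\Prob(uv\in J)\ge p_0\pi+2p_1\cdot\frac{3\pi-g-\xi}4.\]
Since $2-p_0-\frac32p_1\ge0$, we conclude that
\begin{equation}\label{eq:J}
2\pi-m^2\Prob(uv\in J)\le\Big(2-p_0-\frac32p_1\Big)\pi+\frac{p_1}2(g+\xi)\le(2-\omega)(g+\xi)\le2+2\xi.
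\end{equation}

Let $T$ be a large integer depending on $\xi$. Call $u\in K$ \emph{crowded} if there are more than $T^2$ other vertices $w\in K$ for which $A_u\cap A_w$ contains an element of time at most $T$. Delete an edge $uv$ from $J$ in each of the following cases:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $T(u)>T$ or $T(v)>T$;
\item $\alpha(u)\ne\alpha(v)$ and $|T(u)-T(v)|<1/T$;
\item $u$ or $v$ is crowded.
\end{enumerate}
The first two events are independent of $K$ and have probability at most $2e^{-T}$ and $1/T$, respectively. The set $A_u\cap A_w$ contains an element of time at most $T$ with probability at most $T\omega(u,w)$. So by \eqref{eq:overlap}, \eqref{eq:corr} and Markov's inequality, the probability that $u,v\in K$ and $u$ is crowded is at most $(7T+3)/(T^2m^2)$. For large $T$, each edge is therefore deleted with probability at most $\xi/m^2$. Let the blocks be the components of the remaining graph. The required inequality follows from \eqref{eq:J}.

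It remains to bound the size of a block. The remaining graph has maximum degree at most $T^2$, because the ends of each of its edges share an element of time at most $T$. Its non-isolated vertices in any one class are pairwise adjacent. So a shortest path meets each class in at most two vertices, which are consecutive, and its classes form a path in the forest of choices. Each class makes at most one choice, so this path consists of two parts along which the anchor times are monotone. By (i) and (ii), it has at most $2T^2+1$ classes. Hence we may take $b=(T^2+1)^{4T^2+2}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:pack} and \ref{thm:disc}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We may assume $\eps\le1/2$. Let $\xi=\min\{\eps/12,c_0/10\}$, take $C_1$ and $b$ from Propositions~\ref{prop:clique} and~\ref{prop:blocks}, and let $C'$ be large in terms of $C_1$ and $b$. Put $C=100\lceil C'\rceil/\eps$. Replacing $t$ by $\min\{t,\lfloor\eps k/100\rfloor\}$ weakens the hypothesis and affects only the value of $c$. So we assume
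\[C'\le t\le\eps k/100.\]
Let $m=\lfloor n/(k+t)\rfloor$, so that $R=n/m\in[k+t,k+t+1)$. Take the random $\ell$-clique $K$ and its blocks from the two propositions, and put $s=\ell-k$. Then $b\le t/2\le s\le t$.

Consider any cyclic ordering of $K$. Call two vertices \emph{near} if their cyclic distance is less than $s$. The number of $(i,d)\in\mathbb Z_\ell\times[k]$ for which positions $i$ and $i+d$ hold a given pair is $1$ if the pair is near and $2$ otherwise. A uniformly random rotation of any random ordering of $K$ is a template $X$, and it satisfies
\begin{equation}\label{eq:near}
\ell\,p(uv)=2\,\Prob(u,v\in K)-\Prob(u,v\in K\text{ are near}),\qquad\ell f(X)=\E W.
\end{equation}
Here $W$ is twice the sum of $f$ over all pairs in $K$, minus the sum of $f$ over the near pairs.

\medskip\noindent\emph{The orderings.}
Let $q=\lfloor s/2\rfloor$ and $h=\lfloor\eps\ell/(96q)\rfloor\ge\eps\ell/(200q)$. Choose a uniformly random sequence of $4qh\le\eps\ell/24$ distinct vertices of $K$, and remove them from their blocks. They form $h$ \emph{gadgets}, each consisting of vertices $a_i,a_i',b_i,b_i'$ for $i\in[q]$. Reserve two stretches of $2qh$ consecutive positions, and fill the other positions with what remains of the blocks, keeping each block contiguous. As $\ell-4qh\ge2s+b$, we can do this with at least $s$ positions between the stretches on both sides.

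Give each gadget an interval of $2q$ positions in each stretch. Give each of its pairs $\{a_i,a_i'\}$ and $\{b_i,b_i'\}$ one position in each of these two intervals. Signs $x_i,y_i\in\{-1,1\}$ complete the ordering: $a_i$ goes to the first stretch if $x_i=1$ and $a_i'$ goes there otherwise, and $y_i$ acts in the same way on $b_i,b_i'$.

Whatever the signs, two vertices of a block are near unless one of them was removed. By Proposition~\ref{prop:blocks} and \eqref{eq:near},
\[\ell\,p(uv)\le\frac{2+3\xi}{m^2}+\frac3{m^2}\cdot\frac{2\eps}{24}\le\frac{2+\eps/2}{m^2}.\]
Since $R^2/\ell\le(1+\eps/4)k$, all loads are at most $\lambda/n^2$, where $\lambda=2k(1+\eps/4)^2\le3k$. We will choose the signs so that $|f(X)|\ge2c\sqrt t$ for some $c=c(\eps)>0$. Then Proposition~\ref{prop:transfer}, applied with $\min\{\eps/4,c\}$ in place of $\eps$, gives at least $(1-\eps/4)n/\lambda\ge(1-\eps)n/(2k)$ copies, each with $|f(H)|\ge c\sqrt t\,n$.

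\medskip\noindent\emph{The signs.}
If one colour has fewer than $n^2/10$ edges, then any choice of signs gives $|f(X)|\ge k-2\lambda/10\ge2k/5$, and we are done. So assume that both colours have at least $n^2/10$ edges, and extend $f$ arbitrarily to a symmetric sign matrix indexed by $V$. For a gadget, let
\[M_{ij}=f(a_ib_j)+f(a_i'b_j')-f(a_ib_j')-f(a_i'b_j)\in\{0,\pm2,\pm4\}.\]

We claim that $\Prob(M_{ij}\ne0)\ge c_0/2$. Let $S$ be a set of four vertices and let $\sigma$ be the sum of $\omega$ over its pairs. Every nonempty $S'\subseteq S$ has $\nu(S')\ge\max\{1,|S'|-\sigma\}$, so $g(S)\le1+O(\sigma)$. By \eqref{eq:overlap}, the sum of $g(S)-1$ over all ordered quadruples of distinct vertices is $O(n^4/R)$, with an absolute implicit constant. The vertices $a_i,a_i',b_j,b_j'$ form a uniformly random quadruple of distinct vertices of $K$. So \eqref{eq:corr} and Lemma~\ref{lem:quad} give
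\[\Prob(M_{ij}=0)\le\big(1-c_0+\xi+O(1/R)\big)\frac{R^4}{(\ell-3)^4}\le1-\frac{c_0}2,\]
as claimed.

Let $\|M\|$ be the maximum of $-\sum_{i,j}M_{ij}x_iy_j$ over the signs of the gadget, and let $n_i\le q$ be the number of nonzero entries in row $i$. Choose $y$ at random and then $x$ optimally. Khintchine's inequality gives
\[\|M\|\ge\sum_i\Big(\frac13\sum_jM_{ij}^2\Big)^{1/2}\ge\sum_i\sqrt{n_i}\ge\frac1{\sqrt q}\sum_in_i.\]
Hence $\E\|M\|\ge c_0q^{3/2}/2$.

With everything but the signs fixed, $W$ is a multilinear polynomial of degree at most two in the signs. Positions in one interval are near, and positions in different stretches are not. So if $x_i$ and $y_j$ belong to the same gadget, the coefficient of $x_iy_j$ is $-M_{ij}/2$. For each gadget, take $(x,y)$ attaining $\|M\|$ and an independent uniformly random sign $\chi$. Let $X^+$ be the template that uses $(\chi x,\chi y)$ in every gadget, and let $X^-$ use $(\chi x,-\chi y)$. In both, the linear terms and the terms involving two gadgets have expectation zero. The constant term and the terms $x_ix_j$ and $y_iy_j$ within a gadget are the same in both. Therefore
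\[f(X^+)-f(X^-)=\frac h\ell\,\E\|M\|\ge\frac{\eps c_0}{400}\sqrt q.\]
As $q\ge t/5$, one of the two templates has $|f(X)|\ge2c\sqrt t$ for a suitable $c=c(\eps)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Let $C_2$ be an integer at least as large as the constant $C$ of Theorem~\ref{thm:disc}, and let $C$ be large in terms of $C_2$ and $\eps$. If $k\ge C_2$, apply Theorem~\ref{thm:disc} with $t=C_2$ and any colouring.

If $k<C_2$, put $m=\lfloor n/C\rfloor$ and $R=n/m\ge C$. Run the first $k+1$ steps of the process in the proof of Proposition~\ref{prop:clique}, with $\theta=1$. Each of $x_1,\dots,x_{k+1}$ is uniform on $V$, and given the earlier ones it takes any value with probability at most $1/(m(R-2k))$. A random rotation of this sequence is a template of length $k+1$ with all loads at most
\[\frac{2k}{m^2(R-2k)^2}\le\Big(1+\frac\eps2\Big)\frac{2k}{n^2}.\]
Proposition~\ref{prop:transfer}, with $\eps/2$ in place of $\eps$, completes the proof.
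\end{proof}

\end{document}
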